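\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{Transverse Heteroclinic Orbits and Discrete Shock Profiles of Every Odd Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every odd $k$ the equation $y^{(k)}=y^2-1$, which describes the shock layer of the Burgers equation with viscosity of order $k+1$, has a heteroclinic orbit along which the stable and unstable manifolds intersect transversally. It is the only heteroclinic orbit that changes sign once. Transversality was known for $k=1$ and $k=3$. The proof follows a curve of connecting orbits which starts at an explicit one, and the enclosure needed along the curve comes from the positivity of a Fourier transform. As an application we show that weak shocks of systems of conservation laws with rational speed have smooth discrete profiles for dissipative conservative schemes of any odd order. This extends the theorems of Majda and Ralston (order one) and of Michelson (order three). No computer assistance is used.
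\end{abstract}

\section{Introduction}

When a dissipative mechanism is added to a conservation law, a shock wave acquires an internal structure, and this structure is a heteroclinic orbit. Whether it survives a change of model, such as the passage from a differential equation to a difference scheme, depends on how the stable and unstable manifolds of the end states meet.

For a compressive shock the dimensions of these manifolds add up to one more than the dimension of the phase space, so a transverse intersection is a curve. For a flow the curve is a single orbit. For a map it is a one parameter family of orbits, and in numerical analysis the parameter is the position of the shock relative to the grid.

The basic example is the Burgers equation with viscosity of order $k+1$, where $k$ is odd. After scaling, its shock layers solve
\begin{equation}\label{eq:gelfand}
y^{(k)}=y^2-1 .
\end{equation}
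The question of their existence goes back to Gelfand \cite{Ge}. It was answered for $k=3$ by Kopell and Howard \cite{KH} (see also \cite{Mo}), and for general $k$ by Conley's index argument \cite{Co}. That argument gives no information on the shape of the orbit or on transversality. For $k=3$, transversality is due to Michelson \cite{Mi84} and uniqueness to McCord \cite{Mc}; see also \cite{To}.

Equation \eqref{eq:gelfand} also governs weak shocks in difference schemes of order $k$. Jennings \cite{Je} constructed discrete shock profiles for monotone scalar schemes. For systems, Majda and Ralston \cite{MR} treated weak shocks with rational speed for first order schemes, and Liu and Yu \cite{LY} treated Diophantine speeds. Michelson \cite{Mi84} extended the rational case to third order schemes, using the transversality just mentioned. To our knowledge neither transversality nor the resulting family of profiles has been established for any $k\ge5$. We refer to \cite{Se} for a survey, and to \cite{Coe} for a recent account in which orders one and three are still the known cases.

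Here we settle both questions for all odd $k$. Theorem \ref{th:main} shows that \eqref{eq:gelfand} has exactly one heteroclinic orbit with a single change of sign, that this orbit is transverse, and that $|y|<\sqrt2$ along it, whatever the order. The theorem also covers mixtures of viscosities of different orders. Theorem \ref{th:dsp} gives the discrete shock profiles.

The first ingredient of the proof is the curve following argument of Capi\'nski and Mireles James \cite{CM}. They write connecting orbits as zeros of a map built from charts of the local manifolds. They validate a curve of zeros by a Newton argument which is uniform along a segment and inverts the derivative only across the curve. The same invertibility gives transversality, and a segment whose ends are identified by the dynamics generates a whole heteroclinic arc. We use this scheme twice: first along a path of equations, and then along the orbit itself, to produce arcs for difference schemes.

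In \cite{CM} the curve is enclosed by interval arithmetic, which cannot handle infinitely many orders. Our second ingredient replaces it. We show that the Fourier transform of the derivative of a profile solves a quadratic equation with a positive kernel. This keeps the whole curve inside a cone, on which the required invertibility is automatic. Several of our devices are adapted from other settings. Cones of functions with positive Fourier transform were used for solitary waves in \cite{BBB,Al}. Our quadratic equation comes from a commutation formula of the type in \cite{De}, and our invertibility lemma is a positive commutator argument in the spirit of \cite{Mou}. Continuation in the operator, driven by nondegeneracy, appears in \cite{FL}, and the passage from a lattice to the line by norm convergence of multipliers appears in \cite{FP}.

Two questions are left open. For $k\ge5$ we do not exclude further connecting orbits with several changes of sign. We also do not prove that the layer is spectrally stable, which is the hypothesis of \cite{Mi02}; for $k=3$ see \cite{En}.

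Section \ref{sec:prelim} fixes notation and recalls the invariant manifolds and the discrete problem. Section \ref{sec:pos} introduces positive profiles, gives an explicit one of each order, and derives the enclosure. Section \ref{sec:inter} contains the curve following argument and its application to difference schemes. One technical lemma is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We fix $n\ge1$ and put $k=2n-1$. We write $D=-i\,d/dx$, $\Sw$ for the real Schwartz space, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ for the inner product and norm of $L^2(\R)$. The Fourier transform is normalized by
\[
\varphi(x)=\int\hat\varphi(\xi)e^{i\xi x}\,d\xi ,\qquad\text{so that}\qquad \widehat{\varphi\psi}=\hat\varphi*\hat\psi .
\]

An \emph{admissible symbol} is an odd real polynomial $a$ of degree $k$ with $a'\ge0$. The main example is $a(\xi)=\xi^k$. We put
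\[
b(\xi)=a(\xi)/\xi,\qquad A=i\,a(D)=b(D)\frac{d}{dx}.
\]
Thus $A$ is a real, skew symmetric differential operator containing only derivatives of odd order. The function $b(\xi)/\xi^{k-1}$ is positive for $\xi\neq0$ and has positive, possibly infinite, limits at $0$ and $\infty$. Hence
\begin{equation}\label{eq:b}
b(\xi)\ge c\,\xi^{k-1}\qquad\text{for some }c>0 .
\end{equation}
Convex combinations of two admissible symbols are admissible, with a common constant $c$.

\subsection{Stable/unstable manifolds for the profile equation}\label{sec:man}
The function $U=-u(x)$ is a standing wave of $U_t+UU_x=-Da(D)U$ joining $1$ to $-1$ when
\begin{equation}\label{eq:prof}
Au=\tfrac12(1-u^2),\qquad u(\pm\infty)=\pm1 .
\end{equation}
For $a=\xi^k$ we have $A=(-1)^{n+1}d^k/dx^k$, and the substitution $y(x)=(-1)^nu(2^{1/k}x)$ gives \eqref{eq:gelfand}.

We view the differential equation as a vector field for $Y=(u,u',\dots,u^{(k-1)})\in\R^k$, with equilibria $e_\pm=(\pm1,0,\dots,0)$. For $k\ge3$ the flow preserves volume. The linearization at $e_\pm$ is $Av\pm v=0$. It has no solution $e^{i\xi x}$ with real $\xi$, so both equilibria are hyperbolic. For $a=\xi^k$ the eigenvalues at $e_+$ solve $\mu^k=(-1)^n$, and exactly $n$ of them have negative real part. By deformation the same count holds for every admissible symbol. With the symmetry $u(x)\mapsto-u(-x)$ this gives
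\[
\dim W^u(e_-)=\dim W^s(e_+)=n,\qquad n+n=k+1 .
\]

A \emph{profile} is a solution with $Y(x)\to e_\pm$ as $x\to\pm\infty$. For a profile we always write
\[
p=u',\qquad G=\tfrac12(1-u^2)=b(D)p .
\]
We use two standard consequences of hyperbolicity; see for example \cite{Pa,Sa}.

\medskip\noindent\textbf{S1:} If the symbol depends smoothly on a parameter $t$, then near any given value of $t$ the local manifolds have charts $P^u_t,P^s_t$, defined on a ball in $\R^n$ and smooth in $t$. Solutions starting in their images converge exponentially, with all derivatives, uniformly in $t$. In particular $p$, $G$ and the difference of two profiles belong to $\Sw$.

\medskip\noindent\textbf{S2:} For a profile $u$ the operators $\pm A+u\colon H^k\to L^2$ are Fredholm, and their kernels lie in $\Sw$. The map $w\mapsto(w(0),\dots,w^{(k-1)}(0))$ identifies $\ker(A+u)$ with $T_{Y(0)}W^u(e_-)\cap T_{Y(0)}W^s(e_+)$.

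\medskip
Differentiating \eqref{eq:prof}, and multiplying \eqref{eq:prof} by $p$ and integrating, we obtain
\begin{equation}\label{eq:basic}
(A+u)p=0,\qquad \langle p,b(D)p\rangle=\tfrac23 .
\end{equation}
An orbit from $e_+$ to $e_-$ would give $-\frac23$ in the second identity, so there is none.

\subsection{Discrete shock profiles and heteroclinic arcs}
Consider a system $v_t+f(v)_x=0$ with $v\in\R^N$ and $f$ smooth. We absorb the mesh ratio into $f$, and consider a conservative scheme
\[
U_j\longmapsto U_j-\mathcal H[U]_j+\mathcal H[U]_{j-1},\qquad \mathcal H[U]_j=\mathcal H(U_{j-\nu+1},\dots,U_{j+\nu}),
\]
where $\mathcal H$ is smooth and $\mathcal H(v,\dots,v)=f(v)$. A \emph{discrete shock profile} with speed $\eta$ and end states $v_\pm$ is a function $V\colon\R\to\R^N$ with
\begin{equation}\label{eq:dsp}
V(x-\eta)=V(x)-\mathcal H[V](x)+\mathcal H[V](x-1),\qquad V(\pm\infty)=v_\pm .
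\end{equation}
If $\eta=m/q$ is rational, this is a recurrence on each lattice $x+q^{-1}\Z$. When the recurrence defines a map, each lattice carries a heteroclinic orbit of that map. A profile which is continuous in $x$ is then a curve of heteroclinic orbits, and the piece $0\le x\le1/q$ plays the role of the fundamental arc of \cite{CM}.

\section{Positive profiles}\label{sec:pos}

\begin{definition}
A profile $u$ is \emph{simple} if $xu(x)\ge0$ for all $x$. It is \emph{positive} if $\hat p(\xi)\ge0$ for all $\xi$.
\end{definition}

The profiles with one change of sign are the translates of the simple ones. Simplicity will give transversality, but it is not evident that it persists along a curve of profiles. There is no monotonicity to rely on: for $a=\xi^k$ with $k\ge3$ we have $\int G=0$, so every profile overshoots. We show in this section that positivity implies simplicity, and that it can be checked on a bounded set of frequencies.

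\subsection{Example: an explicit positive profile of each order}\label{sec:example}
Let $s=\cosh^{-2}x$ and $c_j=4^{-j}\binom{2j}{j}$, and define
\[
u(x)=\rho(s)\tanh x,\qquad \rho(s)=\sum_{j=0}^{n-1}c_js^j .
\]
Since $2(j+1)c_{j+1}=(2j+1)c_j$, we have $\rho-2(1-s)\rho'=\gamma s^{n-1}$ with $\gamma=(2n-1)c_{n-1}$. Using $u^2=(1-s)\rho^2$ we find
\[
p=\gamma s^n,\qquad \frac{d(u^2)}{ds}=-\gamma s^{n-1}\rho,\qquad G=\frac\gamma2\sum_{j=0}^{n-1}\frac{c_j}{n+j}\,s^{n+j}.
\]
Direct differentiation gives $(4l^2+D^2)s^l=2l(2l+1)s^{l+1}$. Therefore $G=b_0(D)p$, where
\[
b_0(\xi)=\sum_{j=0}^{n-1}\frac{c_j}{2(n+j)}\prod_{l=n}^{n+j-1}\frac{4l^2+\xi^2}{2l(2l+1)} .
\]
This is an even polynomial of degree $k-1$ with nonnegative coefficients. So $a_0(\xi)=\xi b_0(\xi)$ is admissible, and $u$ is a profile for $a_0$. The Fourier transform of $1/\cosh x$ is positive, hence so are those of its powers, and $u$ is a positive profile.

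For $n=2$ we get $b_0=(76+\xi^2)/240$ and $u=\frac12(3\tanh x-\tanh^3x)$, a front of the kind found by Kuramoto and Tsuzuki \cite{KT}.

\subsection{A-posteriori validation of positivity}

\begin{lemma}\label{lem:quad}
Every profile satisfies
\begin{equation}\label{eq:quad}
\bigl(1+a(\xi)^2\bigr)\hat p(\xi)=\int K(\xi,\zeta)\,\hat p(\xi-\zeta)\,\hat p(\zeta)\,d\zeta ,
\end{equation}
where
\[
K(\xi,\zeta)=2b(\xi-\zeta)+\frac{a(\xi)-a(\zeta)}{\xi-\zeta}.
\]
The kernel $K$ is a polynomial of degree at most $k-1$, and $K>0$ for $\xi\ne\zeta$.
\end{lemma}

\begin{proof}
We apply $A-u$ to the first identity in \eqref{eq:basic}. This gives $A^2p+[A,u]p-u^2p=0$, and since $u^2=1-2G$,
\[
(1-A^2)p=2Gp+[A,u]p .
\]
The symbol of $1-A^2$ is $1+a^2$, and $\hat G=b\hat p$. By the Leibniz rule,
\[
[A,u]p=\sum_{j\ge1}\frac1{j!}\,(D^{j-1}p)\;a^{(j)}(D)p .
\]
The Fourier transform of this sum is the integral of $\hat p(\xi-\zeta)\hat p(\zeta)$ against
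\[
\sum_{j\ge1}\frac{(\xi-\zeta)^{j-1}a^{(j)}(\zeta)}{j!}=\frac{a(\xi)-a(\zeta)}{\xi-\zeta}.
\]
This proves \eqref{eq:quad}. The kernel is positive because $a$ is odd and strictly increasing.
\end{proof}

\begin{theorem}[Enclosure]\label{th:encl}
A positive profile is odd, and satisfies $\hat p>0$ on $\R$, $p(0)>0$, and
\[
0<u(x)<\sqrt2\qquad\text{for }x>0 .
\]
In particular it is simple.
\end{theorem}

\begin{proof}
Since $\hat p$ is real, $p$ is even. The limits $u(\pm\infty)=\pm1$ then force $u$ to be odd.

The set $\{\hat p>0\}$ is open. It contains $0$, because $\hat p(0)=1/\pi$. By \eqref{eq:quad} it is closed under addition. Hence it is all of $\R$, and $p(0)=\int\hat p>0$.

It follows that $\hat G=b\hat p$ is even and positive for $\xi\ne0$. For $x\ne0$ we get
\[
|G(x)|=\Bigl|\int\hat G(\xi)\cos(\xi x)\,d\xi\Bigr|<\int\hat G=G(0)=\tfrac12 .
\]
This says that $0<u(x)^2<2$ for $x\neq0$. The sign is fixed by $u(+\infty)=1$.
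\end{proof}

From now on $a$ is a given admissible symbol, and
\[
a_t=(1-t)a_0+ta,\qquad 0\le t\le1 .
\]

\begin{lemma}\label{lem:window}
For every $C_0$ there is $\xi_1>0$ with the following property. Let $u$ be an odd profile for some $a_t$, and suppose that
\[
\int(1+|\zeta|)^{k-1}|\hat p(\zeta)|\,d\zeta\le C_0\qquad\text{and}\qquad\hat p\ge0\ \text{ on }[-\xi_1,\xi_1].
\]
Then $u$ is positive.
\end{lemma}

\begin{proof}
The function $\hat p$ is real. Let $\psi=\max(-\hat p,0)$. At a point $\xi$ where $\psi(\xi)>0$, Lemma \ref{lem:quad} gives
\[
(1+a_t(\xi)^2)\psi(\xi)\le\int K(\xi,\zeta)\bigl[\psi(\xi-\zeta)|\hat p(\zeta)|+|\hat p(\xi-\zeta)|\psi(\zeta)\bigr]d\zeta .
\]
Uniformly in $t$, the kernel is bounded by $C(1+|\xi|)^{k-1}$ times either $(1+|\zeta|)^{k-1}$ or $(1+|\xi-\zeta|)^{k-1}$. So the right hand side is at most $2CC_0(1+|\xi|)^{k-1}\|\psi\|_\infty$. By \eqref{eq:b}, $1+a_t^2\ge c'(1+|\xi|)^{2k}$. Since $\psi$ vanishes on $[-\xi_1,\xi_1]$, we obtain
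\[
\|\psi\|_\infty\le C'C_0\,\xi_1^{-k-1}\|\psi\|_\infty .
\]
For large $\xi_1$ this forces $\psi=0$.
\end{proof}

\section{Intersections of stable/unstable manifolds}\label{sec:inter}

\subsection{General setup}
Let $\Psi_t^x$ be the flow for the symbol $a_t$, and let $u$ be a profile for $a_{t_0}$. We choose $L$ so large that $Y(-L)=P^u_{t_0}(\theta_0)$ and $Y(L)=P^s_{t_0}(\phi_0)$ for some $\theta_0,\phi_0$. Following \cite{CM}, we define near $(t_0,\theta_0,\phi_0)$ the map
\begin{equation}\label{eq:F}
F(t,\theta,\phi)=\Psi_t^{L}\bigl(P^u_t(\theta)\bigr)-\Psi_t^{-L}\bigl(P^s_t(\phi)\bigr)\in\R^k .
\end{equation}
Its zeros give profiles. The derivative $D_{(\theta,\phi)}F$ at $(t_0,\theta_0,\phi_0)$ maps $\R^{k+1}$ onto the sum of the tangent spaces of the two manifolds, and its kernel is isomorphic to their intersection. By S2, the intersection is transverse exactly when $\ker(A+u)$ is one dimensional.

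\begin{lemma}\label{lem:virial}
Let $a$ be admissible, and let $\omega$ be a bounded continuous function with $x\omega(x)\ge0$.
\begin{enumerate}
\item If $w\in\Sw$, $(A+\omega)w=0$ and $w(0)=0$, then $w=0$.
\item If $z\in\Sw$ and $(-A+\omega)z=0$, then $z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $[A,x]=a'(D)$. Since $A$ is skew symmetric, every $z\in\Sw$ satisfies
\[
\langle z,A(xz)\rangle=-\langle xz,Az\rangle=\tfrac12\langle z,a'(D)z\rangle .
\]
In the first case we write $w=xz$ with $z\in\Sw$, and pair the equation with $z$. In the second case we pair the equation with $xz$. In both cases we obtain
\[
\tfrac12\langle z,a'(D)z\rangle+\int x\omega\,z^2\,dx=0 .
\]
Both terms are nonnegative, and $a'>0$ outside a finite set. Hence $z=0$.
\end{proof}

\begin{theorem}\label{th:simple}
An admissible symbol has at most one simple profile. Such a profile $u$ is odd, and $W^u(e_-)$ and $W^s(e_+)$ intersect transversally along it. The operator $A+u\colon H^k\to L^2$ is onto, and its kernel is spanned by $p$.
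\end{theorem}

\begin{proof}
If $u_1,u_2$ are simple, then $w=u_1-u_2$ vanishes at $0$ and solves $(A+\omega)w=0$ with $\omega=\frac12(u_1+u_2)$. By Lemma \ref{lem:virial}, $w=0$. Taking $u_2(x)=-u_1(-x)$ shows that a simple profile is odd.

Now take $\omega=u$. The first part of the lemma shows that $w\mapsto w(0)$ is injective on $\ker(A+u)$. So the kernel is spanned by $p$, and the intersection is transverse. The second part shows that the adjoint operator has trivial kernel. By S2, $A+u$ is onto.
\end{proof}

\subsection{Following the curve of profiles}

\begin{theorem}\label{th:main}
Every admissible symbol $a$ has exactly one simple profile $u$. This profile is odd and positive, and $0<u(x)<\sqrt2$ for $x>0$. The manifolds $W^u(e_-)$ and $W^s(e_+)$ intersect transversally along it.
\end{theorem}

\begin{proof}
By Theorems \ref{th:encl} and \ref{th:simple} it is enough to find a positive profile. Let $I$ be the set of $t\in[0,1]$ for which $a_t$ has one. By Section \ref{sec:example}, $0\in I$. We show that $I$ is open and closed.

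\emph{Step 1: $I$ is open.} Let $u$ be a positive profile for $a_{t_0}$. By Theorems \ref{th:encl} and \ref{th:simple}, the derivative $D_{(\theta,\phi)}F$ of the map \eqref{eq:F} is onto, and its kernel is the direction of translation along the orbit. We remove this direction by requiring the first coordinate of $\Psi_t^L(P^u_t(\theta))$ to vanish. The derivative of that coordinate along the orbit is $p(0)>0$. So the augmented system of $k+1$ equations has an invertible derivative in $(\theta,\phi)$.

The implicit function theorem gives a curve of profiles $u_t$ with $u_t(0)=0$, for $t$ near $t_0$. By S1, as $t\to t_0$ we have $u_t\to u$ uniformly and $p_t\to p$ in $\Sw$.

We know that $p(0)>0$, and that $u$ is bounded away from zero outside any neighborhood of $0$. Hence $u_t$ is simple for $t$ near $t_0$, and so it is odd by Theorem \ref{th:simple}. The integrals in Lemma \ref{lem:window} are bounded by some $C_0$ for these $t$; let $\xi_1$ be the corresponding constant. Since $\hat p>0$ and $\hat p_t\to\hat p$ uniformly, we have $\hat p_t>0$ on $[-\xi_1,\xi_1]$ for $t$ near $t_0$. By Lemma \ref{lem:window}, $u_t$ is positive.

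\emph{Step 2: $I$ is closed.} Let $t_j\to t_*$, and let $u_j$ be a positive profile for $a_{t_j}$. By Theorem \ref{th:encl}, $|u_j|\le\sqrt2$. The leading coefficient of $a_t$ is bounded below. We use the equation together with the interpolation inequalities
\[
\|u^{(l)}\|_\infty\le\epsilon\|u^{(k)}\|_\infty+C_\epsilon\|u\|_\infty,\qquad 0<l<k,
\]
to bound the first $k$ derivatives of $u_j$ uniformly in $j$. Differentiating the equation bounds all higher derivatives. Moreover \eqref{eq:b} and \eqref{eq:basic} give $\|u_j^{(n)}\|^2\le2/(3c)$.

A subsequence converges locally uniformly, with all derivatives, to a solution $u$ of the differential equation for $a_{t_*}$. This solution is odd and nonnegative for $x\ge0$. Its derivatives are bounded, and $u^{(n)}\in L^2$.

Consider any limit of translates $u(\cdot+x_j)$ with $x_j\to+\infty$. It is a bounded solution whose $n$-th derivative vanishes, so it is constant. Being nonnegative, it equals $1$. Thus $Y(x)\to e_+$ as $x\to+\infty$, and by oddness $u$ is a profile. Finally $p$ is a pointwise limit of the positive definite functions $p_j$, so it is positive definite, and $\hat p\ge0$ by Bochner's theorem. Hence $t_*\in I$.
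\end{proof}

\begin{corollary}
For every odd $k$, equation \eqref{eq:gelfand} has exactly one heteroclinic orbit along which $y$ changes sign once. This orbit is transverse, and $|y|<\sqrt2$ along it.
\end{corollary}

\begin{remark}
By scaling and Galilean invariance, Theorem \ref{th:main} applies to shocks of any strength and speed for $U_t+UU_x=-\sum_{j=1}^n\nu_jD^{2j}U$, where $\nu_j\ge0$ and $\nu_n>0$. The overshoot is always less than $(\sqrt2-1)/2$ times the jump.
\end{remark}

\subsection{Application to difference schemes}
Let $\mathcal H_j(v)$ be the partial derivatives of $\mathcal H$ at $(v,\dots,v)$. The amplification matrix of the scheme is
\[
M(v,\xi)=I-(1-e^{-i\xi})\sum_j\mathcal H_j(v)e^{ij\xi}=I-i\xi f'(v)+O(\xi^2).
\]
A simple eigenvalue $\lambda(v)$ of $f'(v)$ gives a smooth eigenvalue $g(v,\xi)=1-i\lambda(v)\xi+O(\xi^2)$ of $M$. We make the following assumptions near a state $v_*$.

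\medskip\noindent\textbf{A1:} $\lambda$ is a simple real eigenvalue of $f'$ and is genuinely nonlinear. Its eigenvectors are normalized by $l\,r=1$ and $\nabla\lambda\cdot r=1$. The number $\eta=\lambda(v_*)=m/q$ is rational, written in lowest terms with $q\geq1$.

\medskip\noindent\textbf{A2:} For some odd $k$, and all $v$ near $v_*$ with $\lambda(v)=\eta$,
\[
g(v,\xi)=e^{-i\eta\xi}\bigl(1-\beta(v)\xi^{k+1}+O(\xi^{k+2})\bigr),\qquad\beta(v)>0 .
\]

\noindent\textbf{A3:} $M(v_*,\xi)-e^{-i\eta\xi}I$ is invertible for all real $\xi\notin2\pi\Z$.

\begin{remark}
Assumptions A2 and A3 hold if the scheme is accurate of order $k$ and dissipative of order $k+1$. The latter means that the spectral radius of $M$ is at most $1-c|\xi|^{k+1}$ for $|\xi|\le\pi$. We do not assume that the matrices $\mathcal H_j$ commute.
\end{remark}

We consider Lax shocks of speed $\eta$ near $v_*$, that is, pairs $v_\pm$ with
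\[
f(v_+)-\eta v_+=f(v_-)-\eta v_-,\qquad\lambda(v_+)<\eta<\lambda(v_-).
\]
Let $v_0$ be a point of the segment $[v_+,v_-]$ with $\lambda(v_0)=\eta$. From now on $r,l,\beta$ and $f''$ are evaluated at $v_0$. We put
\[
\eps=\tfrac12\,l\,(v_--v_+),\qquad\delta=(\eps/\beta)^{1/k}.
\]
By the classical description of weak shocks \cite{La}, $\eps>0$ and $v_\pm=v_0\mp\eps r+O(\eps^2)$. Note that $\eps=O(\delta)$, and that $l\,f''(r,r)=\nabla\lambda\cdot r=1$.

\begin{theorem}\label{th:dsp}
Assume A1--A3, and let $u$ be the simple profile for $a=\xi^k$. There are a neighborhood of $v_*$ and a constant $C$ such that every Lax shock of speed $\eta$ with end states in this neighborhood has a discrete shock profile $V\in C^\infty(\R,\R^N)$ satisfying
\[
\sup_{x\in\R}\bigl|V(x)-v_0+\eps\,u(\delta x)\,r\bigr|\le C\eps\,\delta^{1/2}.
\]
\end{theorem}

\begin{proof}
All constants below are uniform in $v_0$, in $\eps$, and in the phase $\sigma$ introduced in Step 1.

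\emph{Step 1: the equation on a lattice.} Let $SV(x)=V(x-1/q)$. For $j\in\Z$ let $\Sigma_j=(S^j-1)/(S-1)$, which is a Laurent polynomial in $S$. Define
\[
\Phi[V]=q^{-1}\bigl(\Sigma_q\mathcal H[V]-\Sigma_mV\bigr).
\]
This is a smooth function of finitely many values of $V$, and $\Phi[v]=f(v)-\eta v$ for constant $v$. The recurrence in \eqref{eq:dsp} reads $(S-1)\Phi[V]=0$. So it is enough to solve $\Phi[V]=\Phi_-$, where $\Phi_-=f(v_\pm)-\eta v_\pm$.

We pass to the variable $y=\delta x$, with dual variable $\kappa=\xi/\delta$, and put $h=\delta/q$. Let $\ell^2_\sigma$ be the space of functions $Z\colon\sigma+h\Z\to\R^N$ with norm $\|Z\|^2=h\sum|Z(y)|^2$. Its frequencies are $|\kappa|\le\pi/h$, and $\|Z\|_\infty\le h^{-1/2}\|Z\|$. We look for a solution $V^0+\eps Z$ with $Z\in\ell^2_\sigma$, where
\[
V^0(y)=\tfrac12(v_++v_-)-\tfrac12(v_--v_+)u(y)=v_0-\eps u(y)r+O(\eps^2).
\]

\emph{Step 2: a preconditioner.} The derivative of $\Phi$ at $v_0$ is the multiplier
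\[
T(\xi)=\frac{M(v_0,\xi)-e^{-i\eta\xi}I}{q\,(e^{-i\xi/q}-1)},\qquad T(0)=f'(v_0)-\eta I .
\]
By A1 and A2, for $|\xi|\le\xi_0$ it has a simple eigenvalue
\[
\tau(\xi)=-i\beta\xi^k(1+\vartheta),\qquad|\vartheta|\le C|\xi|\le\tfrac12,
\]
with spectral projection $\Pi(\xi)=rl+O(\xi)$. On the range of $I-\Pi(\xi)$ the matrix $T(\xi)$ is uniformly invertible.

For $\xi_0\le|\xi|\le\pi q$ the whole matrix $T(\xi)$ is uniformly invertible. At $v_*$ this follows from A3 when $\xi\notin2\pi\Z$, and from $M=I$ and $e^{-i\eta\xi}\ne1$ otherwise. It extends to nearby $v_0$ by continuity.

Let $\Theta=\Pi(\xi)$ for $|\xi|\le\xi_0$ and $\Theta=0$ otherwise, and define
\[
R=(\eps^{-1}T-\Theta)^{-1},\qquad R_0=-\frac{rl}{1+i\kappa^k}.
\]
The multiplier $R$ is real and invertible on $\ell^2_\sigma$. For $|\xi|\le\xi_0$ we have
\[
R=-\frac{\Pi(\xi)}{1+i\kappa^k(1+\vartheta)}+\eps\,T^{-1}\bigl(I-\Pi(\xi)\bigr),
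\]
and the denominator has modulus at least $\frac12|1+i\kappa^k|$. For $\xi_0<|\xi|\le\pi q$, both $R$ and $R_0$ are $O(\eps)$. Since $|\kappa|/|1+i\kappa^k|$ is bounded, we get
\begin{equation}\label{eq:R}
R=R_0+O(\delta),\qquad R\Theta=R_0+O(\delta),
\end{equation}
for all $|\kappa|\le\pi/h$. The same formulas and $T(0)r=0$ give
\begin{equation}\label{eq:Rr}
\eps^{-1}R\,\bigl(T(\xi)-T(0)\bigr)r=(I+R\Theta)r=\frac{i\kappa^k}{1+i\kappa^k}\,r+O(\delta|\kappa|).
\end{equation}
We shall solve
\[
\mathcal F_\sigma(Z):=\eps^{-2}R\bigl(\Phi[V^0+\eps Z]-\Phi_-\bigr)=0,\qquad
\Lambda_\sigma Z:=h\sum_y p(y)\,l\,Z(y)=0 .
\]
The second equation keeps the correction orthogonal to the tangent of the approximate curve $\sigma\mapsto V^0|_{\sigma+h\Z}$, to leading order.

\emph{Step 3: the defect.} We write $\Phi[V^0](y)$ as its value on the constant function $V^0(y)$ plus a remainder. The differences $V^0(y+jh)-V^0(y)$ are $O(\eps\delta e^{-c|y|})$, so the remainder equals $(T-T(0))V^0+O(\eps^2\delta e^{-c|y|})$.

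The expression $f(V^0)-\eta V^0-\Phi_-$ is a function of $u$ which vanishes at $u=\pm1$. Its second derivative is $\eps^2f''(r,r)+O(\eps^3)$. Hence it equals $-\eps^2Gf''(r,r)+O(\eps^3|G|)$. Altogether,
\[
\eps^{-2}\bigl(\Phi[V^0]-\Phi_-\bigr)=-\eps^{-1}\bigl(T-T(0)\bigr)(ur)-G\,f''(r,r)+O(\delta e^{-c|y|}).
\]
The last term is $O(\delta)$ in $\ell^2_\sigma$. The first two are Schwartz functions whose $H^{k+1}$ norms are $O(\eps^{-1})$. By Lemma \ref{lem:alias}(1) below, we may replace the Fourier transforms of their samples by their own Fourier transforms, at a cost $O(h^{k+1}/\eps)=O(\delta)$.

We now multiply by $R$ and use $\hat G=\kappa^{k-1}\hat p$. By \eqref{eq:Rr} and \eqref{eq:R}, the two terms become
\[
-\frac{\hat G}{1+i\kappa^k}\,r+O(\delta|\hat p|)\qquad\text{and}\qquad\frac{\hat G}{1+i\kappa^k}\,r+O(\delta|\hat G|).
\]
The main parts cancel, so
\begin{equation}\label{eq:defect}
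\|\mathcal F_\sigma(0)\|\le C_1\delta .
\end{equation}

\emph{Step 4: the derivative.} We have
\[
D\mathcal F_\sigma(0)=I+R\Theta+\eps^{-1}R\bigl(D\Phi[V^0]-T\bigr).
\]
By Taylor's formula, up to an operator of norm $O(\delta)$, the operator $\eps^{-1}(D\Phi[V^0]-T)$ is
\[
Z\longmapsto-\sum_jB_j\,(uZ)(\cdot+jh).
\]
The sum is finite, and the constant matrices $B_j$ satisfy $\sum_jB_j=f''(r,\cdot)$, because $\Phi[v]=f(v)-\eta v$. By \eqref{eq:R}, $R\,(e^{ijh\kappa}-1)=O(\delta)$, so the shifts can be dropped. Thus on $\ell^2_\sigma$
\begin{equation}\label{eq:DF}
D\mathcal F_\sigma(0)=I+R_0\bigl[I-u\,f''(r,\cdot)\bigr]+O(\delta).
\end{equation}

Let $\mathcal M=I+R_0[I-uf''(r,\cdot)]$, now acting on $L^2(\R,\R^N)$, and let $\Lambda Z=\langle p,lZ\rangle$. For every $Z$, the function $\mathcal MZ-Z$ is $r$ times a function in $H^k$. For scalar $w\in H^k$,
\[
\mathcal M(wr)=\bigl((1+A)^{-1}(A+u)w\bigr)\,r .
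\]
By Theorem \ref{th:simple}, $\mathcal M$ is therefore onto, and its kernel is spanned by $pr$. So $(\mathcal M,\Lambda)\colon L^2\to L^2\times\R$ is an isomorphism, with a uniformly bounded inverse. This is where transversality enters.

Let $J\colon\ell^2_\sigma\to L^2$ be the isometry of Section \ref{sec:alias}, and put
\[
\mathcal M_\delta=I+J\bigl(D\mathcal F_\sigma(0)-I\bigr)J^*,\qquad\Lambda_\delta=\Lambda_\sigma J^* .
\]
By \eqref{eq:DF} and Lemma \ref{lem:alias}, $(\mathcal M_\delta,\Lambda_\delta)=(\mathcal M,\Lambda)+O(\delta)$ in operator norm. On the orthogonal complement of the range of $J$ we have $\mathcal M_\delta=I$ and $\Lambda_\delta=0$. On the range of $J$ the pair is conjugate to $\mathcal B_\sigma=(D\mathcal F_\sigma(0),\Lambda_\sigma)$. Hence $\mathcal B_\sigma$ is invertible for small $\delta$, with
\begin{equation}\label{eq:inv}
\|\mathcal B_\sigma^{-1}\|\le C_2 .
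\end{equation}

\emph{Step 5: Newton's method along the segment.} On the ball $\|Z\|\le3C_1C_2\delta$ we have $\|Z\|_\infty=O(\delta^{1/2})$. Since $R$ is bounded, $\|D\mathcal F_\sigma(Z)-D\mathcal F_\sigma(0)\|=O(\delta^{1/2})$ there. By \eqref{eq:defect} and \eqref{eq:inv}, for small $\delta$ the operator
\[
\mathcal N_\sigma(Z)=Z-\mathcal B_\sigma^{-1}\bigl(\mathcal F_\sigma(Z),\Lambda_\sigma Z\bigr)
\]
maps the ball into itself with Lipschitz constant at most $\frac12$, for all $\sigma$ at once. Its unique fixed point $Z_\sigma$ has norm at most $2C_1C_2\delta$.

We identify $\ell^2_\sigma$ with $\ell^2(\Z)$ through $j\mapsto\sigma+jh$. The equations are then smooth in $(\sigma,Z)$, and by the implicit function theorem $Z_\sigma$ is smooth in $\sigma$. The equations and the ball depend only on the set $\sigma+h\Z$. By uniqueness, the solutions for $\sigma$ and $\sigma+h$ are the same function on this set. So the $Z_\sigma$ are the restrictions of a single smooth function $Z$ on $\R$, and $\|Z\|_\infty=O(\delta^{1/2})$.

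The family $\{Z_\sigma\}_{0\le\sigma\le h}$ is compact in $\ell^2(\Z)$, so $Z(y)\to0$ as $|y|\to\infty$. The function $V(x)=V^0(\delta x)+\eps Z(\delta x)$ has all the required properties.
\end{proof}

\begin{remark}
As in \cite{MR,Mi84}, the admissible strength of the shock depends on the denominator $q$.
\end{remark}

\subsection{Controlling the aliasing}\label{sec:alias}
The proof of Theorem \ref{th:dsp} compares operators on a lattice with operators on the line. For this we use the interpolation
\[
(JZ)(y)=\sum_{y'\in\sigma+h\Z}Z(y')\,\frac{\sin(\pi(y-y')/h)}{\pi(y-y')/h}.
\]
It maps $\ell^2_\sigma$ isometrically onto the $L^2$ functions with spectrum in $[-\pi/h,\pi/h]$, and it intertwines the Fourier multipliers on the two spaces. Its adjoint $J^*$ projects onto this band and then samples. Sampling folds high frequencies into the band, and the following lemma bounds the resulting error.

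\begin{lemma}\label{lem:alias}
Let $0<h\le1$ and $A=iD^k$. The following estimates hold uniformly in $\sigma$ and $h$.
\begin{enumerate}
\item For $\varphi\in\Sw$ and $j\ge1$, $\ \|J(\varphi|_{\sigma+h\Z})-\varphi\|\le C_jh^j\|\varphi^{(j)}\|$.
\item For a bounded Lipschitz function $\omega$, the operator $(1+A)^{-1}(J\omega J^*-\omega)$ has norm $O(h)$ on $L^2$.
\end{enumerate}
\end{lemma}

The proof is given in the appendix. In Step 4 the first part is applied to $p$, and the second to $\omega=1$ and $\omega=u$.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:alias}]
Put $\kappa_l=\kappa+2\pi l/h$. By Poisson's formula, for $|\kappa|<\pi/h$ the Fourier transform of $J(\varphi|_{\sigma+h\Z})$ is
\begin{equation}\label{eq:poisson}
\sum_{l\in\Z}e^{2\pi il\sigma/h}\,\hat\varphi(\kappa_l).
\end{equation}
This holds for $\varphi\in\Sw$, and almost everywhere for $\varphi\in L^2$ with compact spectrum.

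For the first part, the Cauchy--Schwarz inequality gives
\[
\Bigl(\sum_{l\ne0}|\hat\varphi(\kappa_l)|\Bigr)^2\le C_jh^{2j}\sum_{l\ne0}|\kappa_l|^{2j}|\hat\varphi(\kappa_l)|^2 .
\]
We integrate over $|\kappa|<\pi/h$. The part of $\hat\varphi$ outside the band obeys the same bound, and the claim follows.

For the second part, choose $\chi\in\Sw$ with $\int\chi=1$ and with spectrum in $[-\pi/2,\pi/2]$. Let $\omega_1=\omega*h^{-1}\chi(\cdot/h)$. Then $\|\omega-\omega_1\|_\infty=O(h)$, so it is enough to treat $\omega_1$, whose spectrum lies in $|\kappa|\le\pi/(2h)$.

Let $Q$ and $Q'$ be the projections onto $|\kappa|\le\pi/h$ and $|\kappa|\le\pi/(2h)$, and let $\varphi\in L^2$. The function $\omega_1Q\varphi$ has spectrum in $|\kappa|\le3\pi/(2h)$. So for $|\kappa|<\pi/(2h)$ only the term $l=0$ contributes to \eqref{eq:poisson}, and
\[
Q'J\omega_1J^*\varphi=Q'(\omega_1Q\varphi).
\]
The function $\omega_1(1-Q)\varphi$ has spectrum in $|\kappa|\ge\pi/(2h)$, so the right hand side equals $Q'(\omega_1\varphi)$. Thus $Q'(J\omega_1J^*-\omega_1)=0$. It remains to note that $J\omega_1J^*-\omega_1$ is uniformly bounded, and that $\|(1+A)^{-1}(1-Q')\|=O(h^k)$.
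\end{proof}

\end{document}
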